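# Provably Efficient Classical Simulation of Annealing Dynamics at Any Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical methods now reproduce several of D-Wave's spin-glass annealing experiments, but their accuracy at large sizes rests on extrapolation. Rigorous algorithms require bounded degree or summable couplings, or they return only disorder averages. Here we prove that, at any fixed annealing time, all two-spin correlations of a typical $N$-spin instance can be computed to any fixed accuracy in $O(N^3)$ operations. The interaction graph is arbitrary. We assume only that the couplings have independent random signs and that their squares have a bounded sum at each site. For Sherrington–Kirkpatrick and biclique models the cost is also polynomial in the inverse error, so these correlations admit no superpolynomial quantum advantage at fixed annealing time. On regular graphs of large degree, the correlation matrix is approximated by a universal polynomial of the coupling matrix.

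## I. Introduction

King *et al.* [1] measured spin-glass correlations after coherent annealing on square, cubic, diamond and biclique graphs, and argued that their largest instances are classically out of reach. Mauron and Carleo [2] answered with time-dependent variational Monte Carlo (t-VMC). They reported correlation errors below 7% for diamond lattices of up to 128 spins, with a measured cost growing as $N^3$. Beyond 50 spins, that error is extrapolated from the variational residual.

Other numerical work includes tensor networks for the lattice geometries [3] and a truncated Wigner approximation for bicliques [4]. Wiersema [5] extended t-VMC to all four geometries, including a 72-spin biclique, at a nominal cost $O(N^6)$. None of these methods has an error bound valid for all $N$.

Rigorous results cover part of the problem. For bounded degree, cluster expansions and Lieb–Robinson bounds give polynomial algorithms at fixed time [6,7]. Long-range couplings can be treated when $\sum_b|J_{ab}|$ is bounded [8,9]. A spin glass of degree $z$, however, has couplings of order $z^{-1/2}$, so this sum grows as $\sqrt z$.

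For the Sherrington–Kirkpatrick (SK) model, Lutz, Trivedi and Cirac [9] compute disorder-averaged observables at constant time and to constant additive error. This does not determine the correlations compared in Refs. [1–5], which average to zero and have size $O(N^{-1/2})$ in that model. Polynomial algorithms for individual mean-field instances are known in thermal equilibrium [10,11], and Ref. [12] develops single-instance expansions for the SYK model.

In this work we give an algorithm for individual instances with a proved correlation error, for every graph, every size and every fixed annealing time. The main step is a bound on high-order commutators in the evolved state that involves only $\sum_bJ_{ab}^2$. Section II defines the protocol and Sec. III constructs the approximation. Section IV states and proves the main results, which are discussed in Sec. V. The appendices contain the supporting proofs.

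## II. Quantum annealing

The system starts in the state $|+\rangle$ with all spins along $x$, and evolves for a time $T$ under

$$
H(t)=-\Gamma(t)\sum_a\sigma^x_a+\mathcal K(t)H_T,\qquad H_T=\sum_{e=\{a,b\}}J_e\,\sigma^z_a\sigma^z_b . \tag{1}
$$

The schedule consists of two given Lipschitz functions $\Gamma$ and $\mathcal K$. We choose units in which $|\mathcal K|\le1$ and $T\ge1$. The couplings are

$$
J_e=\xi_ew_e,\qquad w_e\ge0,\qquad \sum_b w_{ab}^2\le1\quad\text{for every }a, \tag{2}
$$

where the $\xi_e$ are independent uniform signs and the magnitudes $w_e$ are otherwise arbitrary.

After conditioning on the magnitudes and rescaling, Eq. (2) covers independent symmetric couplings on lattices, bicliques and the complete graph. It also covers the dimerized graphs that Ref. [2] left open. To see this, draw random signs $\zeta_a$ and replace $J_{ab}$ by $\zeta_a\zeta_bJ_{ab}$. Since the dimers form a matching, all signs become independent and uniform. Each correlation is only multiplied by the known factor $\zeta_i\zeta_j$.

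We want the final correlations $c_{ij}=\langle\sigma^z_i\sigma^z_j\rangle$. As in Refs. [1,2], an estimate $\tilde c$ is judged by

$$
\varepsilon_c=\Bigg(\frac{\sum_{i<j}(\tilde c_{ij}-c_{ij})^2}{\sum_{i<j}c_{ij}^2}\Bigg)^{1/2}. \tag{3}
$$

We control its numerator one row at a time, through the norm

$$
\|X\|_i=\Big(\mathbb E\sum_{j\ne i}|X_{ij}|^2\Big)^{1/2}.
$$

The expectation is over the signs and any randomness of the algorithm. Costs count arithmetic operations, up to a prefactor that depends on the schedule.

## III. Diagrammatic approach

We pass to the interaction picture of the transverse field. Then $\sigma^z_a$ becomes a Hermitian unitary $S_a(t)$ that acts on site $a$ and anticommutes with $\sigma^x_a$. Define

$$
h_e(t)=\mathcal K(t)S_a(t)S_b(t),\qquad \mathcal L(t)A=i\sum_eJ_e[h_e(t),A].
$$

Let $U(t,u)$ be the propagator of $\sum_eJ_eh_e$, and let $\langle\cdot\rangle_t$ be the expectation in the state $U(t,0)|+\rangle$. Then

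$$
\frac{d}{dt}\langle A\rangle_t=\langle\mathcal L(t)A\rangle_t,\qquad c_{ij}=\langle O_{ij}\rangle_T,\qquad O_{ij}=S_i(T)S_j(T). \tag{4}
$$

We call an operator *odd* if it anticommutes with $\prod_a\sigma^x_a$. Odd operators have zero expectation at all times.

The operator norm of $\mathcal L(t)O_{ij}$ can be of order $\sqrt N$. The following bound, proved in App. A, shows that expectations in the evolved state are much smaller, even after summing over $j$.

**Proposition 1.** *Let $\Omega=2^{16}T$. For every $n\ge0$, every site $i$ and all times $t,t_1,\dots,t_n\in[0,T]$,*

$$
\big\|\langle\mathcal L(t_n)\cdots\mathcal L(t_1)O_{ij}\rangle_t\big\|_i\le 6e^{\Omega T}\,\Omega^n\,n!. \tag{5}
$$

### A. Truncated Dyson series

Equation (5) makes the Dyson series converge only over short times. We therefore expand one interval at a time, and keep more orders at earlier times. Related continuations are used for bounded degree in Refs. [6,13].

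Divide $[0,T]$ into $m=\lceil4\Omega T\rceil$ intervals $I_1,\dots,I_m$ of length $\tau=T/m$, with $I_1$ the latest. For $0<\varepsilon\le1$, set

$$
k=\big\lceil\log_4(24e^{\Omega T}/\varepsilon)\big\rceil,\qquad k_\nu=4^\nu k,\qquad p=\sum_{\nu=1}^mk_\nu .
$$

Thus $p=e^{O(T^2)}\ln(2/\varepsilon)$ and $1/\varepsilon\le2^p$. Define

$$
P_{ij}=\sum_{n_1\le k_1,\dots,n_m\le k_m}\int dt_1\cdots dt_n\,\langle+|\mathcal L(t_n)\cdots\mathcal L(t_1)O_{ij}|+\rangle . \tag{6}
$$

Here $n=\sum_\nu n_\nu$, and the integral runs over $t_1\ge\dots\ge t_n$ with exactly $n_\nu$ times in $I_\nu$. Each $P_{ij}$ is a polynomial in the couplings of order at most $p$.

**Proposition 2.** *For every $i$, $\|c-P\|_i\le\varepsilon/4$.*

*Proof.* Iterate Eq. (4) to order $k_1$ on $I_1$, keeping the exact integral remainder. Expand each retained term to order $k_2$ on $I_2$, and continue. This gives $c-P=\sum_{\nu=1}^mR^{(\nu)}$.

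The remainder $R^{(\nu)}$ contains $n_\mu\le k_\mu$ commutators in $I_\mu$ for each $\mu<\nu$, and $n_\nu=k_\nu+1$ commutators in $I_\nu$. Its expectation is taken in the exact state at time $t_n$. Proposition 1 and the triangle inequality give

$$
\|R^{(\nu)}\|_i\le6e^{\Omega T}\sum_{n_1,\dots,n_{\nu-1}}(\Omega\tau)^n\frac{n!}{n_1!\cdots n_\nu!}.
$$

The numbers $2^{-(\nu-\mu+1)}$, for $\mu\le\nu$, sum to less than one. By the multinomial theorem, the last fraction is therefore at most $\prod_{\mu\le\nu}2^{(\nu-\mu+1)n_\mu}$. Using $\Omega\tau\le1/4$ and $k_\mu+1\le2^{k_\mu}$, we obtain

$$
\|R^{(\nu)}\|_i\le3e^{\Omega T}\,2^{-k_\nu}\prod_{\mu<\nu}2^{(\nu-\mu)k_\mu}\le3e^{\Omega T}\,2^{-5k_\nu/9}.
$$

The last step uses $\sum_{d\ge1}d\,4^{-d}=4/9$. Summing over $\nu$ gives at most $6e^{\Omega T}4^{-k}\le\varepsilon/4$. ∎

### B. Connected diagrams

A *diagram* $M$ is a multiset of edges, with multiplicities $M_e$, size $|M|=\sum_eM_e$ and monomial $J^M=\prod_eJ_e^{M_e}$. Connectedness and cycles refer to its set of distinct edges. Expanding Eq. (6) gives

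$$
P_{ij}=\sum_{|M|\le p}\kappa_{ij}(M)\,J^M . \tag{7}
$$

The coefficients are real and have three properties.

1. They depend only on the isomorphism class of $(M,i,j)$.
2. They vanish unless $M$ is connected and $i,j$ are its only vertices of odd degree, counted with multiplicity. Indeed, a commutator is nonzero only if its edge touches $i$, $j$ or an earlier edge, and every site must carry an even number of factors $S_a$.
3. They obey $|\kappa_{ij}(M)|\le(2T)^p$. For $|M|=n$ there are at most $n!$ orderings of the edges. Each has norm at most $2^n$ and time volume at most $T^n/n!$.

Summing Eq. (7) directly would cost $N^{O(p)}$. To lower the exponent, fix a threshold $\delta$. Call an edge *light* if $w_e^2\le\delta$, and *heavy* otherwise. Let $\lambda(M)$ be the number of independent cycles of $M$ minus the number of independent cycles of its heavy part. The next bound, proved in App. A, shows that such cycles are suppressed.

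**Proposition 3.** *Let $\eta_{ij}(M)$ be coefficients, possibly random but independent of the signs, with $\mathbb E|\eta_{ij}(M)|^2\le\eta^2$. Suppose they vanish unless $M$ is connected, touches $i$ and $j$, and satisfies $|M|\le p$ and $\lambda(M)\ge\ell$. Then*

$$
\Big\|\sum_M\eta_{ij}(M)J^M\Big\|_i^2\le\eta^2\,2^{9p}\,\big[(p+1)\delta\big]^\ell . \tag{8}
$$

## IV. Results

**Theorem 1 (any graph).** *Under Eq. (2), a randomized classical algorithm, given $J$ and $\varepsilon$, returns $\tilde c$ with $\|\tilde c-c\|_i\le\varepsilon$ for every $i$. Its cost is*

$$
N^3\exp\!\big[e^{O(T^2)}\ln^2(2/\varepsilon)\big].
$$

**Theorem 2 (dense graphs).** *Suppose in addition that, for some $0<\alpha\le1$, at most one edge at each site has $w_e^2>N^{-\alpha}$. Whenever $p+1\le N^{\alpha/2}$, the same accuracy is reached at cost*

$$
N^3\,(2/\varepsilon)^{e^{O(T^2)}/\alpha}.
$$

Theorem 2 applies to the SK model and to bicliques with couplings of order $N^{-1/2}$, with or without dimers. At fixed $T$, its condition on $p$ allows errors as small as $\exp(-\mathrm{const}\cdot N^{\alpha/2})$. We prove the accuracy in Sec. IV A and the costs in Sec. IV B.

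### A. Correlation error

Put $\Lambda=2^{9p}(2T)^{2p}$, and choose $\delta$ and $\ell$ such that

$$
\Lambda\,[(p+1)\delta]^{\ell+1}\le\varepsilon^2/16 . \tag{9}
$$

The algorithm modifies Eq. (7) in three steps.

1. Discard all diagrams with $\lambda(M)>\ell$.
2. Compute the remaining coefficients to precision $2^{-5p}\varepsilon/4$, keeping their modulus at most $(2T)^p$.
3. Sum the diagrams by color coding [14], as is done for other random polynomials in Refs. [11,15]. For diagrams with $v\le p+1$ vertices, color the sites independently and uniformly with $v$ colors. Keep the diagrams whose vertices have distinct colors, and multiply by $v^v/v!$. Average over $R=\lceil16\Lambda e^{p+1}/\varepsilon^2\rceil$ colorings.

Step 3 multiplies each coefficient by a random factor with mean one and variance at most $e^{p+1}/R$, because $v^v/v!\le e^v$. Proposition 3 therefore bounds the error of each of the three steps by $\varepsilon/4$. Adding Proposition 2 gives $\|\tilde c-c\|_i\le\varepsilon$.

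To bound $\varepsilon_c$ we also need a lower bound on the denominator of Eq. (3). Call the schedule *monotone* if $\Gamma\ge0$, if $\mathcal K$ is nondecreasing and positive for $t>0$, and if $\Gamma/\mathcal K$ has a continuous negative derivative on $(0,T)$.

**Corollary 1.** *Fix a monotone schedule and $\beta>0$, and suppose $\sum_ew_e^2\ge\beta N$. There is a constant $\chi_0>0$, depending only on the schedule and $\beta$, such that for every $\theta>0$*

$$
\Pr\big[\varepsilon_c\le\varepsilon/\sqrt{\theta\chi_0}\,\big]\ge1-\theta-o(1)\qquad(N\to\infty).
$$

*Proof.* Appendix C shows that $\sum_{i<j}c_{ij}^2\ge\chi_0N$ with probability $1-o(1)$. The sum in the numerator of Eq. (3) has mean at most $N\varepsilon^2$. Markov's inequality finishes the proof. ∎

Any fixed target for $\varepsilon_c$, such as 7%, is thus met with high probability at cost $O(N^3)$. Taking $\varepsilon=\exp[-(\ln N)^{1/3}]$ gives $\varepsilon_c\to0$ in probability, on every graph, at cost $N^{3+o(1)}$. Under Theorem 2, any inverse-polynomial $\varepsilon_c$ is reached in polynomial time.

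### B. Computational cost

A *type* is an isomorphism class of diagrams with two ordered roots and with each distinct edge labeled heavy or light. Let $\Delta\ge1$ bound the number of heavy edges at a site. Appendix B establishes two costs:

- The coefficient of one type costs $e^{O(Tp)}$.
- For one coloring and one type with $\lambda\le\ell$, the sum over diagrams costs $2^{O(p)}\Delta^pN^{2\ell+3}$, for all $i,j$ together.

The number of colorings is $R=e^{O(Tp)}$.

*Proof of Theorem 1.* Take $\ell=0$ and $\delta=\varepsilon^2/[16(p+1)\Lambda]$, so that Eq. (9) holds. By Eq. (2) we may take $\Delta=1/\delta=e^{O(Tp)}$. The types and their automorphisms can be listed by brute force in time $p^{O(p)}$. The total cost is $N^3e^{O(Tp^2)}$, which is the stated bound. ∎

*Proof of Theorem 2.* Take $\delta=N^{-\alpha}$, so that $\Delta=1$ and $(p+1)\delta\le N^{-\alpha/2}$. Equation (9) holds with

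$$
\ell=\left\lfloor\frac{2\ln(16\Lambda/\varepsilon^2)}{\alpha\ln N}\right\rfloor ,
$$

and then $N^\ell=e^{O(Tp/\alpha)}$. The heavy edges form a matching, so only types with at most $\ell$ independent cycles are needed. Appendix B lists them in time $2^{O(p)}(p+1)^{O(\ell)}$. Since $p+1\le N$, the total cost is $N^3e^{O(Tp/\alpha)}$, which is the stated bound. ∎

### C. Large connectivity

When all edges are light, trees dominate the expansion, as they do for iterative algorithms on random matrices [16]. The answer then takes a simple form.

**Corollary 2.** *For every schedule and every $\varepsilon>0$ there is a polynomial $f$ with the following property. On every $z$-regular graph with random couplings $\pm z^{-1/2}$,*

$$
\|c-f(J)\|_i\le\varepsilon+O(z^{-1/2})\quad\text{for every }i .
$$

*Here $f(J)$ is a matrix polynomial, and the implied constant depends only on the schedule and $\varepsilon$.*

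*Proof.* Take $\delta=1/z$. By Proposition 3, a type with a cycle contributes $O(z^{-1/2})$. So does a type with an edge of multiplicity at least three, because that edge supplies an extra factor $\delta$ in the proof of Proposition 3.

By property 2, the remaining types are trees with single edges along the path between the roots and double edges elsewhere. Call these types simple.

For a simple type with roots at distance $r$, sum the monomial over all maps of its vertices to sites, injective or not, that send the roots to $i\neq j$. The result is $(J^r)_{ij}$, since each double leaf gives $\sum_bJ_{ab}^2=1$.

Now sort these maps by the vertices they identify. The injective maps give the desired sum over diagrams, up to a symmetry factor. The other maps give sums over types with fewer vertices and the same two odd vertices. Each of those types is simple or contributes $O(z^{-1/2})$. By induction on the number of vertices, each simple type equals a fixed polynomial in $J$, up to $O(z^{-1/2})$. Proposition 2 completes the proof. ∎

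## V. Discussion and Conclusions

The cubic scaling observed in Ref. [2] for one lattice is achievable, with a proved and adjustable error, on every graph with couplings of the form (2). On bounded-degree lattices a polynomial guarantee was already available [6,7]. The new content is the independence of the degree, together with enough precision to resolve the many small correlations of an individual dense instance. For SK and biclique models at fixed annealing time, the classical cost is polynomial in both $N$ and $1/\varepsilon$. This rules out a superpolynomial quantum speedup for two-spin correlations of typical instances, in the accuracy range of Theorem 2.

These results are asymptotic. The constants in the proofs are very large, we report no numerical tests, and we do not claim to outperform Refs. [2–5] at present experimental sizes. The cost bound is doubly exponential in $T^2$, so Theorem 1 stays polynomial only while $T$ is at most a small multiple of $\sqrt{\ln\ln N}$. The theorems do not address longer anneals, adversarial signs, or sampling from the full output distribution. It also remains open whether the polynomial dependence on $1/\varepsilon$ extends to all graphs.

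## Appendix A: Disorder averages

### 1. Averaging over the signs

For $L\ge1$, let $\mathcal S(L)$ be the set of smooth functions $g$ of the real couplings such that

$$
|\partial_Fg|\le L^{|F|},\qquad \partial_F=\prod_{e\in F}\frac{\partial}{\partial J_e},
$$

for every set $F$ of distinct edges, including $F=\emptyset$. This set is convex. It is closed under complex conjugation and under multiplication by numbers of modulus at most one. The Leibniz rule gives $\mathcal S(L)\,\mathcal S(L')\subset\mathcal S(L+L')$.

Below, a *contraction* is an operator of norm at most one that does not depend on $J$.

**Lemma A1.** *(a) Consider a product of contractions, propagators and inverse propagators, where each propagator may have some edges deleted. If the total duration is at most $L$, its expectation in $|+\rangle$ belongs to $\mathcal S(L)$.*

*(b) For every diagram $M$ and every $g\in\mathcal S(L)$,*

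$$
\big|\mathbb E[J^Mg]\big|\le\prod_{e:\,M_e>0}L\,w_e^2 .
$$

*Proof.* (a) Take a propagator of duration $s$. By Duhamel's formula, its derivative $\partial_F$ is a sum of at most $|F|!$ time-ordered integrals. Each has volume $s^{|F|}/|F|!$ and an integrand of norm at most one. The derivative thus has norm at most $s^{|F|}$, and the Leibniz rule adds the durations.

(b) If $M_e$ is even, then $J_e^{M_e}=w_e^{M_e}$. If $M_e$ is odd, averaging over $\xi_e$ replaces $J_e^{M_e}g$ by

$$
\tfrac12w_e^{M_e}\int_{-w_e}^{w_e}\frac{\partial g}{\partial J_e}\,dJ_e .
$$

Apply this to all odd edges. Each even edge contributes $w_e^{M_e}$, and each odd edge contributes at most $Lw_e^{M_e+1}$. Both are at most $Lw_e^2$. ∎

### 2. Counting connected graphs

The number $\lambda(G)$ of an edge set $G$ is the dimension of the projection of its cycle space onto the light edges. Hence it cannot decrease when edges are added. For connected $G$, choose a spanning tree that contains a spanning forest of the heavy part. Exactly $\lambda(G)$ light edges lie outside this tree.

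**Lemma A2.** *The sum of $\prod_{e\in G}w_e^2$ over connected sets $G$ of $q$ edges that touch $i$ is at most $4^q$. Restricted to $\lambda(G)\ge\ell$, the sum is at most $8^q[(q+1)\delta]^\ell$.*

*Proof.* Take the spanning tree above, rooted at $i$. Attach every other edge of $G$ as a new leaf at one of its endpoints. This encodes $G$ by a rooted plane tree with $q$ edges, together with a map of its vertices to sites that sends the root to $i$.

There are at most $4^q$ such trees. For each tree, summing over the map from the leaves inward gives at most one, by Eq. (2).

If $\lambda(G)\ge\ell$, mark $\ell$ of the new leaves that represent light edges. There are at most $2^q$ markings of a tree. A marked leaf has weight at most $\delta$, and it must land on one of the at most $q+1$ images of unmarked vertices. Summing over the marked leaves first gives the factor $[(q+1)\delta]^\ell$. ∎

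### 3. Path expansion of correlations

The next lemma applies the self-avoiding path expansion of Chen and Lucas [17] to a covariance. That expansion was used for commutators of random Hamiltonians in Ref. [18]. We keep it as an identity, so that the signs can be averaged afterward.

**Lemma A3.** *Let $A$ and $B$ be contractions supported on sets $X$ and $Y$, with $A$ odd. For $0\le t\le T$,*

$$
\langle AB\rangle_t=\sum_x\sum_{\gamma,\gamma'}\frac{4\,(2T)^{|\gamma|+|\gamma'|}}{|\gamma|!\,|\gamma'|!}\,J^\gamma J^{\gamma'}g_{x,\gamma,\gamma'},\qquad g_{x,\gamma,\gamma'}\in\mathcal S(4T).
$$

*Here $\gamma$ and $\gamma'$ are self-avoiding paths that start at $x$ and stop on first reaching $X$ and $Y$, respectively. They may have length zero.*

*Proof.* For a set $W$ of sites disjoint from $X$, let $U_W$ be the propagator with all edges touching $W$ deleted. Put $A_W(u)=U_W(t,u)^\dagger A\,U_W(t,u)$. This operator acts trivially on $W$.

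Take $x\notin W\cup X$ and set $W'=W\cup\{x\}$. Differentiating $U_W(s,u)^\dagger A_{W'}(s)U_W(s,u)$ in $s$ and integrating from $u$ to $t$ gives

$$
A_W(u)=A_{W'}(u)+i\sum_{y\notin W'}J_{xy}\int_u^t\!ds\,\mathcal K(s)\,U_W(s,u)^\dagger S_x(s)\,[S_y(s),A_{W'}(s)]\,U_W(s,u).
$$

Take the commutator with a contraction $Q_x$ on site $x$. The first term drops out. The inner commutator $[S_y(s),A_{W'}(s)]$ has the same form as $[Q_x,A_W(u)]$, so we can iterate until the current site lies in $X$. The iteration ends because $W$ grows at each step.

Starting from $W=\emptyset$ and $u=0$, this expresses $[Q_x,A_\emptyset(0)]$ as a sum over paths $\gamma$. A path of length $r$ carries the factor $J^\gamma$, a time-ordered integral of volume at most $T^r/r!$, and $r+1$ commutators. These commutators expand into $2^{r+1}$ products of the kind in Lemma A1(a), each of total duration $2t$. The same holds for $B$.

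Now let $b_x=|+\rangle\langle-|_x$ and $\Pi_x=\prod_{y<x}|+\rangle\langle+|_y$. Then $b_x|+\rangle=0$, and

$$
1=|+\rangle\langle+|+\sum_xb_x^\dagger\Pi_xb_x .
$$

Insert this identity between $A_\emptyset(0)$ and $B_\emptyset(0)$. Since $\langle A\rangle_t=0$,

$$
\langle AB\rangle_t=\sum_x\langle+|\,[A_\emptyset(0),b_x^\dagger]\,\Pi_x\,[b_x,B_\emptyset(0)]\,|+\rangle .
$$

Substitute the two path expansions. Lemma A1(a) and the convexity of $\mathcal S(4T)$ give the claim. ∎

### 4. Proof of Proposition 1

Expand the nested commutator into sequences of $n$ edges. In a nonzero term, each edge touches $i$, $j$ or an earlier edge. At most $n!$ sequences give the same diagram $M$, and each contributes $2^nJ^M$ times a contraction. There are two cases.

- If $M$ joins $i$ to $j$, it is connected. The expectation of the contraction belongs to $\mathcal S(4T)$ by Lemma A1(a). We set $x=i$ and take $\gamma,\gamma'$ empty.
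- Otherwise, $M$ has one component at $i$ and one at $j$, each possibly a single site. The contraction factorizes as $AB$, with $A$ and $B$ odd and supported on these components. We apply Lemma A3.

Together the two cases give

$$
\langle\mathcal L(t_n)\cdots\mathcal L(t_1)O_{ij}\rangle_t=2^nn!\sum_{M,x,\gamma,\gamma'}\frac{4\,(2T)^{|\gamma|+|\gamma'|}}{|\gamma|!\,|\gamma'|!}\,J^{M+\gamma+\gamma'}g . \tag{A1}
$$

In every term, $g\in\mathcal S(4T)$, $|M|=n$, and $M+\gamma+\gamma'$ is connected and touches $i$, $j$ and $x$.

Multiply Eq. (A1) by its complex conjugate, average, and sum over $j$. Fix the four path lengths $r_1,\dots,r_4$, and let $r$ be their sum. Let $G$ be the set of distinct edges appearing in either copy. It is connected, touches $i$, and has $q\le2n+r$ edges. By Lemma A1(b) with $L=8T$, the average of the monomials and the two functions $g$ is at most

$$
(8T)^q\prod_{e\in G}w_e^2 .
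$$

For a given $G$, we count the remaining choices.

- The site $j$ and the two starting sites have at most $(q+1)^3\le8^q$ choices.
- Each path is fixed by its starting site and its edge set, so the four paths have at most $16^q$ choices.
- Each of the two diagrams has at most $\binom{n+q-1}{n}\le2^{n+q}$ choices.

This makes at most $4^n512^q$ choices. By Lemma A2, the sum over $G$ and these choices is at most

$$
4^n\sum_{q\le2n+r}(8T\cdot512\cdot4)^q\le2\cdot4^n(2^{14}T)^{2n+r}.
$$

Restoring the prefactors of Eq. (A1) and summing over the path lengths, we bound the squared norm by

$$
32\,(n!)^2\,16^n\,(2^{14}T)^{2n}\Bigg[\sum_{r_1\ge0}\frac{(2^{15}T^2)^{r_1}}{r_1!}\Bigg]^4=32\,(n!)^2\,\Omega^{2n}e^{2\Omega T}.
$$

Taking the square root gives Eq. (5). ∎

### 5. Proof of Proposition 3

Expand the square into pairs of diagrams $M,M'$. By Cauchy–Schwarz, the product of their coefficients has mean modulus at most $\eta^2$.

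The average $\mathbb E[J^{M+M'}]$ vanishes unless every multiplicity of $M+M'$ is even. In that case the set $G$ of its distinct edges has $q\le p$ elements, and the average is at most $\prod_{e\in G}w_e^2$. Moreover, $G$ is connected, touches $i$, and has $\lambda(G)\ge\ell$.

Given $G$, there are at most $2^p$ choices of $j$, and at most $\binom{p+q}{q}\le4^p$ choices of each diagram. Lemma A2 and $\sum_{q\le p}8^q\le16^p$ now give Eq. (8). ∎

## Appendix B: Evaluation of the diagrams

**Sums of one type.** Let $D$ be a type with $v$ vertices. Give each distinct edge $e$ of $D$ an $N\times N$ matrix $Y^e$. Its entry at $(a,b)$ is $J_{ab}^{D_e}$ if $\{a,b\}$ has the same heavy or light label as $e$, and zero otherwise. The sum of $J^M$ over diagrams of type $D$ equals

$$
\frac1{|\mathrm{Aut}\,D|}\sum_{\phi}\prod_eY^e_{\phi(e)},
$$

where $\phi$ runs over injective maps from the vertices to sites that send the roots to $i,j$.

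In the colored sum, the image of $\phi$ must use all $v$ colors, which already forces injectivity. By inclusion–exclusion, the colored sum is a signed combination of $2^v$ sums over all maps into sites with colors in a prescribed subset. It suffices to evaluate such a sum.

Choose a spanning tree of $D$ as in App. A 2, and remove the at most $\ell$ light edges outside it. Fix the images of their endpoints and of the second root. There are at most $N^{2\ell+1}$ choices, and each fixes the factors of the removed edges.

The remaining light edges join the heavy components of $D$ in a tree. Sum along this tree toward the first root, passing a vector of length $N$ at each step. A light edge costs one matrix–vector product, or $O(N^2)$ operations. A heavy component has at most $N\Delta^p$ maps of nonzero weight, and we enumerate them. The final vector gives the result for every $i$. The total cost is $2^{O(p)}\Delta^pN^{2\ell+3}$.

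**Listing the types for Theorem 2.** A type with at most $\ell$ independent cycles is specified by a plane tree, at most $\ell$ extra edges, the multiplicities, the labels and the second root. This gives $2^{O(p)}(p+1)^{2\ell}$ candidates. We keep those whose heavy part is a matching.

The routine above also counts isomorphisms between two candidates with equal numbers of vertices and edges. Use the second candidate as the set of sites, give each of its vertices its own color, and let $Y^e$ indicate the edges with the same multiplicity and label as $e$. We can therefore remove duplicates and compute $|\mathrm{Aut}\,D|$ in total time $2^{O(p)}(p+1)^{O(\ell)}$.

**Coefficients.** The coefficient of a diagram $M$ involves at most $p+1$ spins. For a submultiset $M'$ of $M$, let $A_{M',n}(t)$ be the operator multiplying $J^{M'}$ in the truncated series with all times in $[t,T]$ and with $n$ commutators in the current interval. These operators obey

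$$
-\frac{d}{dt}A_{M',n}=i\sum_{e:\,M'_e>0}[h_e(t),A_{M'-e,\,n-1}].
$$

At $t=T$, the only nonzero one is $A_{\emptyset,0}=O_{ij}$. On leaving $I_\nu$, we sum over $n\le k_\nu$ and reset $n$ to zero. After the last interval, $\kappa_{ij}(M)=\langle+|A_{M,0}|+\rangle$.

This linear system has $2^{O(p)}$ scalar unknowns and Lipschitz coefficients. In the norm $\sum_{M',n}\|A_{M',n}\|$, its generator has norm at most $2p$, and the resets do not increase the norm. By Grönwall's inequality, Euler's method with $e^{O(Tp)}$ steps reaches the precision $2^{-5p}\varepsilon/4$.

## Appendix C: Size of the correlations

We prove the lower bound used in Corollary 1. It combines an extensive gain in energy with concentration. The energy argument is the monotone-quench mechanism of Ref. [19].

**Energy identity.** Put $\rho=\Gamma/\mathcal K$ and $\mathcal N(t)=\sum_a(1-\langle\sigma^x_a\rangle_t)\ge0$. Let $E(t)$ be the mean of $H_T$ at time $t$. The operator $\rho\sum_a(1-\sigma^x_a)+H_T$ commutes with $H(t)$, so

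$$
\frac{d}{dt}(\rho\mathcal N+E)=\rho'\mathcal N .
$$

Let $s(t)=\int_0^t\mathcal K$, which is at most $t\mathcal K(t)$. At fixed $N$ we have $\mathcal N=O(s^2)$, so $\rho\mathcal N+E\to0$ as $t\to0$. Therefore

$$
E(T)\le-\int_0^T|\rho'(t)|\,\mathcal N(t)\,dt . \tag{C1}
$$

**Short times.** Expand $\langle\sigma^x_a\rangle_t$ to second order using Eq. (4). With $\varphi(u)=\int_0^u\Gamma$, the disorder average is

$$
\mathbb E\big[1-\langle\sigma^x_a\rangle_t\big]=\Bigg[2\,\bigg|\int_0^t\mathcal K(u)e^{4i\varphi(u)}du\bigg|^2+O\big(T^3s(t)^3\big)\Bigg]\sum_bw_{ab}^2 .
$$

The remainder follows from Lemma A1 with $L=2T$. In each of its terms the first edge touches $a$. Each of the other two edges either repeats an earlier edge or is a new edge touching one of at most three sites, whose sum is bounded by Eq. (2).

As $t\to0$, the modulus of the integral is asymptotic to $s(t)$. Hence $\mathbb E\,\mathcal N(t)\ge s(t)^2\sum_ew_e^2$ for all $t\le t_0$, where $t_0>0$ depends only on the schedule. Equation (C1) then gives

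$$
\mathbb E\,E(T)\le-c_1\beta N,
$$

with $c_1>0$ depending only on the schedule.

**Concentration.** We have $E(T)=\sum_{i<j}J_{ij}c_{ij}$. Fix $\varepsilon'>0$, and let $P$ be the polynomial (6) for this accuracy. By Proposition 2 and Cauchy–Schwarz, replacing $c$ by $P$ changes $E(T)$ by at most $\varepsilon'N$ in mean absolute value.

The polynomial $\sum_{i<j}J_{ij}P_{ij}$ is a sum over connected diagrams of bounded size with bounded coefficients. Two of its monomials are uncorrelated unless they share an edge, in which case their union is connected. The count in App. A 5, summed over the root, bounds its variance by $N$ times a constant depending on $T$ and $\varepsilon'$.

Since $\varepsilon'$ is arbitrary, $[E(T)-\mathbb E\,E(T)]/N\to0$ in probability. Thus $E(T)\le-c_1\beta N/2$ with probability $1-o(1)$. On this event, Cauchy–Schwarz and $\sum_ew_e^2\le N/2$ give

$$
\sum_{i<j}c_{ij}^2\ge\frac{E(T)^2}{\sum_ew_e^2}\ge\frac{c_1^2\beta^2}{2}\,N .
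$$

We may take $\chi_0=c_1^2\beta^2/2$. ∎
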